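\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bf The Size of an Entanglement Catalyst}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whether a conversion between two pure entangled states admits a catalyst is
decided by R\'enyi entropies of real order. We show that the size of the
smallest catalyst is decided by those of complex order. For Schmidt vectors
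with full support and separated extreme entries, the logarithm of the least
rank of a catalyst for a family of conversions is, to leading order, an
explicit integral of the inverse squared distance to the complex zeros of the
entropy gaps. The only proviso is that the nearly real zeros of any one
conversion do not cluster. We obtain the optimal constants for a single
conversion and for a universal catalyst, in every dimension, as well as the
exact crossover between the two regimes. The best previous results determined
these quantities up to constant factors.
\end{abstract}

\section{Introduction}

How large does a catalyst have to be? Two parties who share a pure state with
Schmidt vector $x$ can turn it with certainty into a state with Schmidt vector
$y$, by local operations and classical communication, exactly when $x$ is
majorized by $y$ \citep{N99}. When this fails there may still be a probability
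vector $c$ such that $x\otimes c$ is majorized by $y\otimes c$ \citep{JP99}.
The state described by $c$ makes the conversion possible and is returned
intact, and so it is called a \emph{catalyst}. Its \emph{rank}, the number of
entries of $c$, is the dimension of the system that each party has to hold.

The question of existence has a complete answer. Suppose that $x$ and $y$ have
positive entries and are not rearrangements of each other. \citet{K07} and
\citet{T07} proved that a catalyst exists if and only if
\begin{equation}\label{eq:G}
 G(s)=\frac{\sum_i y_i^s-\sum_i x_i^s}{s(s-1)}
\end{equation}
is positive for every real $s$. This condition compares the R\'enyi entropies
of $x$ and $y$. It says nothing about the rank, which cannot be bounded in
terms of the dimension of $x$ and $y$ \citep{DK01}.

The function $G$ is entire, and a conversion that is barely possible is one for
which $G$ has zeros close to the real axis. We show that these zeros determine
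the rank. Let $\kappa$ be the least rank of a catalyst that works for every
conversion in a given family, and let $Z$ collect the zeros of the
corresponding functions $G$. Our main result gives conditions under which
\[
 \log\kappa\ \sim\ \max_{\pm}\int_0^\infty
 s\left(\frac{1}{\dist(\pm s,Z)^2}-1\right)_{\!+}\dd s .
\]
The formula applies to each family individually. The family may be a single
conversion, a finite list, or a continuum.

\medskip

We first apply it to a single conversion. There, a zero $\alpha+i\beta$
multiplies the rank by $e^{\pi|\alpha|/\beta}$, up to a power of $\beta$. The
costs of zeros on the same side of the imaginary axis accumulate, and the
catalyst pays for the more expensive of the two sides. This gives the exact
rate at which the rank diverges near the boundary of the set of possible
conversions. In an explicit example at distance $\eps$ from the boundary, the
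smallest catalyst has $3\pi/\sqrt{70\eps}+O(\log(1/\eps))$ qubits per party.

\medskip

We then turn to catalysts that are shared among conversions. As conversions are
added to a list, the cost first grows linearly and then saturates. We show that
the crossover follows an arctangent law, and we compute the saturation value,
which is the cost of a universal catalyst.

\subsection{Related Literature}

Lower bounds on the rank were given by \citet{SG09} and \citet{GG19}. The
survey of \citet{LWN24} points out how little is known about catalysts of
bounded dimension.

The closest work is that of \citet{KL26}. They fix the dimension and a lower
bound on the Schmidt coefficients, and consider families of at most $M$
conversions that satisfy the R\'enyi inequalities with margin $\delta$. They
prove that the worst case of $\log\kappa$ is
$\Theta(\min\{M\delta^{-1/2},\delta^{-1}\})$. They also find the order of
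$\log\kappa$ for the subsets of a particular parametrized family. They leave
open the optimal constants, the exact crossover, and the behavior at boundary
points with several contacts or with degenerate contacts. We answer the first
two questions and the case of several contacts, and we find the order of growth
at degenerate contacts. Their setting is wider than ours in one respect: it
allows the extreme entries of $x$ and $y$ to be almost equal.

Our proof shares its outline with theirs. Their upper bound for one conversion
also removes the nearly real zeros, smooths what remains, and discretizes, and
their lower bound also rests on the curvature of a logarithmic Laplace
transform. What we add is a Riccati inequality that governs both bounds and
makes them meet.

The passage from majorization to convolutions and their transforms is due to
\citet{AN09} and \citet{PP13}. Making a function non-negative by convolution
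was studied by \citet{DE78}, and the analogous problem for polynomials by
\citet{MS69}, among others. To deal with the part of $G$ that has no nearly
real zeros we use the truncated Gaussian construction of
\citet[Theorem~6]{MPST24}. Lemma~\ref{lem:gauss} below is a uniform version of
their result, with the same proof.

\medskip

We state the main theorem in \S\ref{sec:main}, and apply it to single
conversions in \S\ref{sec:single} and to shared catalysts in
\S\ref{sec:shared}. The ideas of the proof are explained in
\S\ref{sec:overview}, and complete proofs are in the appendix.

\section{Catalysts and Complex Zeros}\label{sec:main}

For probability vectors $x$ and $y$ of the same length we write $x\prec y$, and
say that $x$ is \emph{majorized} by $y$, if
\begin{equation}\label{eq:maj}
 \sum_i(x_i-\tau)_+\le\sum_i(y_i-\tau)_+\qquad\text{for all }\tau>0 .
\end{equation}
This is equivalent to the usual comparison of the sums of the largest entries.

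Fix a dimension $d\ge4$ and a number $0<\eta\le1/d$. Let $\cP$ be the set of
pairs $(x,y)$ of probability vectors in $\R^d$ whose entries are all at least
$\eta$, and which satisfy
\[
 \max y-\max x\ge\eta,\qquad \min x-\min y\ge\eta .
\]
The inequalities $\max y\ge\max x$ and $\min x\ge\min y$ are necessary for a
catalyst to exist. Thus $\cP$ excludes only vanishing entries and near ties at
the extremes.

A \emph{family} is a nonempty set $\cF\subseteq\cP$. We denote by $\kappa(\cF)$
the least $K$ for which some probability vector $c\in\R^K$ with positive entries
satisfies $x\otimes c\prec y\otimes c$ for all $(x,y)\in\cF$. Each pair has its
own function $G$, given by \eqref{eq:G}. We associate three objects with $\cF$:
\begin{itemize}
\item $Z$ is the set of all $\zeta$ with $0\le\Im\zeta\le1$ such that
 $G(\zeta)=0$ for some pair in $\cF$.
\item $\theta$ is the infimum of $\{1/2\}\cup\{\Im\zeta:\zeta\in Z\}$. The
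 family is \emph{admissible} if $\theta>0$.
\item $Z_r$, for $r>0$, is the set of $\zeta\in Z$ such that $G(\zeta)=0$ and
 $|G''(\zeta)|<r$ for some pair in $\cF$. We call these zeros \emph{flat}.
\end{itemize}
Finally, for a bounded set $W\subset\mathbb C$ let
\[
 \Psi(W)=\max_{\pm}\int_0^\infty s\,\big(\dist(\pm s,W)^{-2}-1\big)_+\dd s ,
\]
with $\Psi(\emptyset)=0$. We will see that $Z$ is bounded.

\begin{theorem}\label{thm:main}
There is a constant $N=N(d,\eta)$ with the following property. For all
$r,\gamma\in(0,1]$ there is $C=C(d,\eta,r,\gamma)$ such that every admissible
family $\cF$ has a common catalyst, and
\[
 \big|\log\kappa(\cF)-\Psi(Z)\big|\ \le\
 \gamma\,\Psi(Z)+N\,\Psi(Z_r)+C\log(1/\theta).
\]
If $\cF$ is a single pair, then this holds with $\gamma=0$ and $C=C(d,\eta,r)$.
\end{theorem}

The constants do not depend on the family, or on the number of its members. If
the lowest zeros have real parts bounded away from $0$, then $\Psi(Z)$ is at
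least of order $1/\theta$, and the last term is negligible.

The middle term accounts for degenerate pairs. A nearly real zero is flat when
the same function $G$ has a further zero nearby, besides the complex conjugate.
Zeros of different pairs may be arbitrarily close to each other without being
flat. If no zero of height at most $r$ is flat, then $\Psi(Z_r)$ is bounded by a
constant. In Corollaries~\ref{cor:single} and~\ref{cor:universal} flat zeros are
allowed, and they turn out not to affect the limits.

Two cases remain outside the scope of our sharp results. We do not treat pairs
whose extreme entries merge or vanish. And when the cost of a conversion is
dominated by flat zeros, we determine it only up to a constant factor.

\section{A Single Conversion}\label{sec:single}

\subsection{The Angles of the Zeros}

For one pair the set $Z$ is finite, and the integral $\Psi(Z)$ can be
evaluated.

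\begin{theorem}\label{thm:single}
Let $(x,y)\in\cP$, and suppose that $G$ has no real zero.
\begin{enumerate}
\item There is $C=C(d,\eta)$ such that
 $\kappa(x,y)\ge C^{-1}\beta\,e^{\pi|\alpha|/\beta}$ for every
 $\alpha+i\beta\in Z$, and
 \[
 \log\kappa(x,y)\le C\max_{\alpha+i\beta\in Z}\frac{|\alpha|}{\beta}
 +C\log(1/\theta).
 \]
\item Let $r\in(0,1]$. If $Z_r$ has no point of imaginary part at most $r$,
 then
 \[
 \log\kappa(x,y)=\pi\max_\pm\sum_{\alpha+i\beta\in Z}
 \frac{(\pm\alpha)_+}{\beta}+O\big(\log(1/\theta)\big),
 \]
 where the implied constant depends only on $d$, $\eta$ and $r$.
\end{enumerate}
\end{theorem}

A maximum over an empty set is read as $0$. The first part is a finite-size form
of the Klimesh--Turgut condition. A catalyst of some rank exists when $G$ has no
zero on the real axis. A catalyst of rank $K$ requires $G$ to have no zero,
away from the origin, within an angle of about $\pi/\log K$ of that axis.

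\subsection{Approaching the Boundary}

Suppose now that $G\ge0$ on $\R$. If $G$ has a real zero, which we call a
\emph{contact}, then no catalyst exists. A catalyst does exist once $x$ is moved
toward the uniform vector, to
\[
 x_\eps=(1-\eps)x+\eps\,(1/d,\dots,1/d).
\]
The pair $(x_\eps,y)$ is in $\cP$, and its function \eqref{eq:G} is
$G_\eps=G+\eps R+O(\eps^2)$, where
\[
 R(s)=\frac1{2d}\sum_{i,j}(x_i-x_j)\,\frac{x_i^{s-1}-x_j^{s-1}}{s-1}.
\]
The function $R$ is positive on $\R$ unless $x$ is uniform, in which case there
are no contacts.

\begin{corollary}\label{cor:single}
Let $(x,y)\in\cP$ satisfy $G\ge0$ on $\R$, with contacts
$\alpha_1,\dots,\alpha_n$. Then
\[
 \lim_{\eps\to0}\sqrt\eps\,\log\kappa(x_\eps,y)
 =\pi\max_\pm\sum_{j=1}^n(\pm\alpha_j)_+
 \sqrt{\frac{G''(\alpha_j)}{2R(\alpha_j)}} .
\]
If every contact is a double zero, then the error in the resulting formula for
$\log\kappa$ is $O(\log(1/\eps))$. If there is a nonzero contact, and $2k$ is
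the least multiplicity of such a contact, then
$\log\kappa(x_\eps,y)=\Theta(\eps^{-1/(2k)})$.
\end{corollary}

As an example take $d=27$. Let $96x$ have seven entries equal to $8$ and twenty
equal to $2$. Let $96y$ have one entry equal to $16$, eighteen equal to $4$ and
eight equal to $1$. Then
\[
 G(s)=96^{-s}\,\frac{(2^s-1)(2^s-2)^3}{s(s-1)} .
\]
The only contact is at $s=1$, where the two states have the same entanglement
entropy. We have $G''(1)=(\log 2)^3/6$ and $R(1)=\frac{35}{54}\log2$, and hence
\[
 \log_2\kappa(x_\eps,y)=\frac{3\pi}{\sqrt{70\,\eps}}+O\big(\log(1/\eps)\big).
\]

\section{Shared Catalysts}\label{sec:shared}

\subsection{The Crossover}

The tensor product of catalysts for several conversions serves all of them.
Theorem~\ref{thm:main} tells us how much can be saved over this construction.
The answer is simplest when each conversion has one nearly real zero, and these
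zeros are at the same height.

\begin{corollary}\label{cor:cross}
Fix $r\in(0,1]$. Let $\cF$ consist of $M$ pairs. Suppose that the $k$th pair has
exactly one zero with imaginary part in $[0,r]$, that this zero is
$\alpha_k+i\theta$, and that $|G''|\ge r$ there. Suppose also that
$0<\alpha_1\le\dots\le\alpha_M$ and $\alpha_M\ge r$. Then as $\theta\to0$,
uniformly over all such families,
\[
 \log\kappa(\cF)\sim\sum_{k=1}^M\frac{\alpha_k}{\theta}
 \left(\arctan\frac{\alpha_{k+1}-\alpha_k}{2\theta}
 +\arctan\frac{\alpha_k-\alpha_{k-1}}{2\theta}\right),
\]
where $\alpha_0=-\infty$ and $\alpha_{M+1}=+\infty$.
\end{corollary}

For instance, if the $\alpha_k$ fill a fixed interval $[\alpha,\alpha']$ with
spacing $\Delta\to0$, then
\[
 \log\kappa(\cF)\sim\frac{\alpha'^2-\alpha^2}{\theta\Delta}\,
 \arctan\frac{\Delta}{2\theta}.
\]
When $\Delta\gg\theta$ this is the sum of the individual costs, so that the
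tensor product is asymptotically optimal. When $\Delta\ll\theta$ it is
$(\alpha'^2-\alpha^2)/(2\theta^2)$, whatever the number of conversions.

\subsection{Universal Catalysts}

Let $\cK\subseteq\cP$ be a nonempty compact set of pairs with $G\ge0$ on $\R$.
It may, for example, be the set of all such pairs. Put
$\cK_\eps=\{(x_\eps,y):(x,y)\in\cK\}$ and
\[
 h(s)=\max\left\{\frac{G''(s)}{2R(s)}\ :\ (x,y)\in\cK,\ G(s)=0\right\},
\]
with $h(s)=0$ if no pair in $\cK$ has a contact at $s$.

\begin{corollary}\label{cor:universal}
For every such $\cK$,
\[
 \lim_{\eps\to0}\eps\log\kappa(\cK_\eps)
 =\max_\pm\int_0^\infty s\,h(\pm s)\dd s .
\]
\end{corollary}

Thus a universal catalyst pays, at each order $s$, for the sharpest contact that
occurs at that order.

\section{Overview of the Proof of Theorem~\ref{thm:main}}\label{sec:overview}

We work on a logarithmic scale. With a pair $(x,y)$ we associate the function
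\begin{equation}\label{eq:sigma}
 \sigma(t)=\sum_i(y_ie^t-1)_+-\sum_i(x_ie^t-1)_+ .
\end{equation}
It has compact support, and its Laplace transform
$\hat\sigma(s)=\int\sigma(t)e^{-st}\dd t$ equals $G(s)$. Indeed, for $\Re s>1$
the transform of $(y_ie^t-1)_+$ is $y_i^s/(s(s-1))$, and both $\hat\sigma$ and
$G$ are entire. With a vector $c$ we associate the measure
$\nu=\sum_j\delta_{-\log c_j}$. By \eqref{eq:maj},
\[
 x\otimes c\prec y\otimes c\quad\Longleftrightarrow\quad \sigma*\nu\ge0 .
\]
Rescaling $c$ only translates $\nu$. Hence $\kappa(\cF)$ is the least number of
unit point masses whose sum $\nu$ satisfies $\sigma*\nu\ge0$ for all pairs in
$\cF$.

Consider a model problem in which $\nu$ has a smooth density $\rho$, and $G$ is
the quadratic $p_\zeta(s)=(s-\zeta)(s-\bar\zeta)$. Convolution with $\sigma$ is
then the operator $p_\zeta(D)$, where $D$ denotes differentiation. In terms of
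the slope $z=\rho'/\rho$,
\begin{equation}\label{eq:riccati}
 p_\zeta(D)\rho=\big(z'+|z-\zeta|^2\big)\,\rho .
\end{equation}
So the requirements imposed by all $\zeta\in Z$ together amount to one Riccati
inequality:
\[
 z'\ge-\dist(z,Z)^2 .
\]
The slope of $\log\rho$ must fall from $+\infty$ to $-\infty$, and this
inequality limits its speed. While the slope falls to $0$, the function
$\log\rho$ rises by at least $\int z\,\dist(z,Z)^{-2}\dd z$. A catalyst has at
least one entry at the start of this climb, and so it needs exponentially many
at the top. The same is true of the descent. This is the formula for $\Psi$, and
the optimal profile is the one that satisfies the inequality with equality.

In the actual problem $G$ is a product of several such quadratics and of a
factor without nearly real zeros. The last factor is made non-negative, at
bounded cost, by a truncated Gaussian. For the upper bound we divide the real
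axis into short intervals and convolve their optimal profiles, so that each
quadratic acts on a profile of its own. We then replace the density by point
masses.

For the lower bound we again work in a short interval of orders. There, the
quadratics whose zeros lie outside the interval can be cancelled by non-negative
kernels. This converts any catalyst into one smooth function that satisfies
\eqref{eq:riccati} with a non-negative right-hand side for many pairs at once.
Each pair that we use incurs a bounded loss, and a sparse subfamily suffices.

\appendix

\section{Proof of Theorem~\ref{thm:main}}

The letter $C$ denotes positive constants that may change from line to line and
never depend on the family. Since $\theta\le1/2$, a constant factor can always
be absorbed in a power of $\theta$.

\subsection{Kernels and Their Zeros}

For $B\ge1$, a \emph{$B$-kernel} is a continuous function $\sigma\colon\R\to\R$
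with $|\sigma|\le B$ that vanishes outside an interval
$[a,b]\subseteq[-B,B]$, and satisfies
\[
 \sigma(a+u)\ge u^B/B,\qquad\sigma(b-u)\ge u^B/B\qquad(0\le u\le1/B).
\]
We write $m_B=\int_0^{1/(2B)}u^B/B\dd u$.

The function \eqref{eq:sigma} vanishes outside
$[a,b]=[-\log\max y,\,-\log\min y]$, and is Lipschitz with constant $1/\eta$.
For $0\le u\le\eta$ every $x_ie^{a+u}$ is at most $1$, and every $x_ie^{b-u}$ is
at least $1$. Using also the identity
$\sigma(t)=\sum_i(1-y_ie^t)_+-\sum_i(1-x_ie^t)_+$, we get
\begin{equation}\label{eq:edges}
 \sigma(a+u)\ge u,\qquad\sigma(b-u)\ge u/2\qquad(0\le u\le\eta).
\end{equation}
For $0<\delta\le\eta/8$ define
\[
 \sigma_\delta(t)=\min_{|u|\le\delta}\sigma(t+u).
\]
This function is within $\delta/\eta$ of $\sigma$ and vanishes outside
$[a+\delta,b-\delta]$. It is at least $u/2$ at the points $a+\delta+u$ and
$b-\delta-u$, for $0\le u\le\eta/2$. So there is $B_0=B_0(d,\eta)$ such that all
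the functions $\sigma$ and $\sigma_\delta$ are $B_0$-kernels.

\begin{lemma}\label{lem:factor}
For every $B$ there are $A,N,B'\ge1$ such that each $B$-kernel $\sigma$ has the
following properties.
\begin{enumerate}
\item $\hat\sigma$ has at most $N$ zeros in the strip $|\Im s|\le1$, counted
 with multiplicity, and they all satisfy $|\Re s|<A$.
\item Suppose that $\hat\sigma$ has no real zero. Let $0<\ell\le1$, and let $P$
 be the monic polynomial whose roots are the zeros of $\hat\sigma$ with
 $|\Im s|\le\ell$. Then $\hat\sigma/P$ is the transform of a $B'$-kernel
 $\tilde\sigma$.
\item In the situation of part 2, $\hat\sigma/P$ is positive on $\R$. For each
 $A'\ge A$ its modulus on the rectangle $|\Re s|\le A'$, $|\Im s|\le\ell/2$ is
 at least a positive constant that depends only on $B$, $\ell$ and $A'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s=\alpha+i\beta$ with $\alpha>0$ and $|\beta|\le1$,
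\[
 \Re\big(e^{as}\hat\sigma(s)\big)
 =\int_0^{b-a}\sigma(a+u)e^{-\alpha u}\cos(\beta u)\dd u
 \ge\tfrac12m_Be^{-\alpha/(2B)}-2B^2e^{-\alpha/B}.
\]
Choose $A$ so that the right-hand side is positive for $\alpha\ge A$. The case
$\alpha\le-A$ is symmetric. In particular $\hat\sigma(A)\ge1/C$. Since
$\hat\sigma$ is uniformly bounded on any fixed disc centered at $A$, Jensen's
formula bounds the number of zeros. This proves part 1.

For part 2, let $\zeta=\alpha+i\beta$ be a root of $P$ with $\beta>0$, and put
$k(u)=e^{\alpha u}\sin(\beta u)/\beta$. Since $\hat\sigma(\zeta)=0$, we have
$\int\sigma(u)k(t-u)\dd u=0$ for all $t$. Hence
\[
 \sigma_1(t)=\int_{-\infty}^t\sigma(u)k(t-u)\dd u
 =-\int_t^\infty\sigma(u)k(t-u)\dd u
\]
vanishes outside $[a,b]$. It is bounded by a constant and solves
$p_\zeta(D)\sigma_1=\sigma$, so that $\hat\sigma_1=\hat\sigma/p_\zeta$. On
$[0,1]$ both $k(u)$ and $-k(-u)$ are at least $u/C$. The two formulas for
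$\sigma_1$ therefore show that $\sigma_1(a+u)$ and $\sigma_1(b-u)$ are at least
$u^{B+2}/C$ for $0\le u\le1/B$. Repeating this step at most $N/2$ times proves
part 2.

On the rectangle $|\Re s|<A'+1$, $|\Im s|<\ell$ the function $\hat\sigma/P$ has
no zeros, and its modulus is at most a constant $C_1$. Its value at $A$ is at
least $1/C$. Harnack's inequality for the positive harmonic function
$\log(2C_1/|\hat\sigma/P|)$ gives part 3.
\end{proof}

\begin{lemma}\label{lem:gauss}
For every $B$ there is $A'$ with the following property. For each $q>0$ there is
a truncated Gaussian $\omega$ such that $\sigma*\omega\ge0$ for every $B$-kernel
$\sigma$ with $\hat\sigma\ge q$ on $[-A',A']$.
\end{lemma}

\begin{proof}
Choose $A'>1$ with $m_Be^{(A'-1)/(2B)}\ge2B^2$, and choose $V\ge B$ with
$B^4e^{A'B}/V<q$. Let $T=A'V+B$ and
$\omega(t)=e^{-t^2/(2V)}\mathbf 1_{|t|\le T}$. Then $(\sigma*\omega)(t)$ has the
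sign of
\[
 \int_{|t-u|\le T}\sigma(u)w(u)\dd u,\qquad w(u)=e^{tu/V-u^2/(2V)} .
\]
If $|t|\le A'V$, the range of integration contains $[a,b]$, and the integral is
at least $\hat\sigma(-t/V)-B^4e^{A'B}/V>0$.

If $t>A'V$, the range meets $[a,b]$ in a final segment, possibly empty. If this
segment lies in $[b-1/B,b]$, the integrand is non-negative. Otherwise, since
$(\log w)'\ge A'-1$ on $[a,b]$, the integral is at least
$m_B\,w(b-\frac1{2B})-2B^2\,w(b-\frac1B)\ge0$. The case $t<-A'V$ is symmetric.
\end{proof}

From now on $A$ and $N$ are the constants of Lemma~\ref{lem:factor} for $B_0$.

\begin{lemma}\label{lem:flat}
For each $r\in(0,1]$ there is a positive $\ell\le\min\{r,1/10\}$ with the
following property. Let $\sigma$ be a $B_0$-kernel, and let $\zeta,\zeta'$ be two
zeros of $\hat\sigma$, counted with multiplicity. If their imaginary parts lie
in $(0,\ell]$ and $|\Re\zeta-\Re\zeta'|\le4\ell$, then
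$|\hat\sigma''(\zeta)|\le r/2$.
\end{lemma}

\begin{proof}
Write $\hat\sigma=QH$ with $Q=p_\zeta p_{\zeta'}$. The roots of $Q$ are within
$5\ell\le1/2$ of $\zeta$. So $H$ is uniformly bounded on the unit circle around
$\zeta$, and by Cauchy's estimates $H(\zeta)$ and $H'(\zeta)$ are uniformly
bounded. Since $Q(\zeta)=0$ and $|Q'(\zeta)|+|Q''(\zeta)|\le C\ell^2$, we get
$|\hat\sigma''(\zeta)|\le C\ell^2$.
\end{proof}

Fix $r$ and the corresponding $\ell$. Constants may now depend on $r$. By
Lemmas~\ref{lem:factor} and~\ref{lem:gauss} there is one truncated Gaussian
$\omega$ such that every $B_0$-kernel whose transform has no real zero satisfies
\begin{equation}\label{eq:split}
 \sigma=P(D)\tilde\sigma,\qquad\tilde\sigma*\omega\ge0 .
\end{equation}
For sets $W$ in the strip $|\Re s|\le A$ it is convenient to replace $\Psi$ by
\[
 \Phi_\pm(W)=\int_0^{A+1}s\,\dist(\pm s,W)^{-2}\dd s,\qquad
 \Phi=\max\{\Phi_+,\Phi_-\}.
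\]
We have $|\Phi-\Psi|\le(A+1)^2/2$ and $\Phi(W\cup W')\le\Phi(W)+\Phi(W')$.

\subsection{The Upper Bound}

We begin with the optimal profile of the model problem.

\begin{lemma}\label{lem:profile}
Let $W$ be a nonempty subset of $\{|\Re s|\le A,\ \theta/2\le\Im s\le1\}$. There
is a continuous log-concave function $\rho_W\le1$, whose support is an interval
$[0,T]$ with $2\le T\le C/\theta^2$, such that:
\begin{enumerate}
\item $p_\zeta(D)\rho_W$ is a non-negative measure for every $\zeta\in W$;
\item $\rho_W(u)\ge u\,e^{-A-\Phi_+(W)}$ and
 $\rho_W(T-u)\ge u\,e^{-A-\Phi_-(W)}$ for $0\le u\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v(z)=\dist(z,W)^2$ for $|z|\le A+1$, and $v(z)=(|z|-A)^2$ for other real
$z$. Then $0<v(z)\le|z-\zeta|^2$ for all $\zeta\in W$. The map
$\tau(z)=\int_z^\infty\dd w/v(w)$ is a decreasing bijection from $\R$ onto an
interval $(0,T)$ with $2\le T\le C/\theta^2$. Its inverse $z(t)$ is locally
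Lipschitz, and $z'=-v(z)$ almost everywhere. Put
\[
 \rho_W(t)=\exp\int_{\tau(0)}^tz(u)\dd u\quad\text{for }0<t<T,
\]
and $\rho_W=0$ elsewhere. This function is log-concave, with maximum $1$.

For $t\le1$ we have $z(t)=A+1/t$, and hence
$\rho_W(t)=\rho_W(1)\,t\,e^{A(t-1)}$. By a change of variables,
$\log\rho_W(1)=-\int_0^{A+1}z\dd z/v(z)=-\Phi_+(W)$. The other end is symmetric.
This proves continuity and part 2.

By \eqref{eq:riccati}, the distribution $p_\zeta(D)\rho_W$ consists of the
density $(|z-\zeta|^2-v(z))\rho_W\ge0$ on $(0,T)$, and of the atoms
$\rho_W'(0+)>0$ at $0$ and $-\rho_W'(T-)>0$ at $T$.
\end{proof}

\paragraph{Step 1: Making room for discretization.}
We will construct a density $\rho$ with $\sigma_\delta*\rho\ge0$, where
$\delta=\theta^{3N}/C_2$ and $C_2$ is a large constant. We first locate the
zeros of $\hat\sigma_\delta$.

Fix a pair in $\cF$, and let $\zeta'$ be a zero of $\hat\sigma_\delta$ with
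$0\le\Im\zeta'\le\ell$. Then $|\Re\zeta'|<A$, and so $|G(\zeta')|\le C\delta$.
Apply Lemma~\ref{lem:factor} to $\sigma$, with height $1$ in place of $\ell$. It
shows that the product of the distances from $\zeta'$ to the zeros of $G$ in the
strip $|\Im s|\le1$ is at most $C\delta$. There are at most $N$ such zeros. If
$C_2$ is large, it follows that $G$ has a zero $\zeta\in Z$ with
\[
 |\zeta-\zeta'|\le\theta^3,\qquad
 |G''(\zeta)-\hat\sigma_\delta''(\zeta')|<r/2 .
\]
In particular $\Im\zeta'\ge\theta/2$. So $\hat\sigma_\delta$ has no real zero,
and \eqref{eq:split} applies to $\sigma_\delta$.

Let $Z'$ be the set of all these zeros $\zeta'$, as the pair ranges over $\cF$.
Let $Z''$ consist of those for which $|\hat\sigma_\delta''(\zeta')|\le r/2$.
Every point of $Z'$ is within $\theta^3$ of $Z$, and every point of $Z''$ is
within $\theta^3$ of $Z_r$. Since $(w-\theta^3)^{-2}\le w^{-2}+4$ for
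$w\ge\theta$, we obtain
\begin{equation}\label{eq:perturb}
 \Phi(Z')\le\Phi(Z)+C,\qquad\Phi(Z'')\le\Phi(Z_r)+C .
\end{equation}

\paragraph{Step 2: A continuous catalyst.}
Partition $\R$ into half-open intervals $I_j$ of length $\ell$, and let
$W_j=\{\zeta\in Z':\Re\zeta\in I_j\}$. Let $\rho$ be the convolution of
$\omega$, of all the $\rho_{W_j}$, and of $N$ copies of $\rho_{Z''}$. Factors
that correspond to empty sets are omitted. The number $n$ of factors is bounded
by a constant.

Fix a pair, and consider the quadratic factors $p_\zeta$ of the polynomial $P$
in \eqref{eq:split} for $\sigma_\delta$. By Lemma~\ref{lem:flat}, those with
$|\hat\sigma_\delta''(\zeta)|>r/2$ have their zeros in distinct sets $W_j$. The
others, at most $N$ in number, have their zeros in $Z''$. So each quadratic can
be applied to its own factor of $\rho$, which it turns into a non-negative
measure. Thus $\sigma_\delta*\rho$ is the convolution of $\tilde\sigma*\omega$
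with non-negative measures, and
\begin{equation}\label{eq:cont}
 \sigma_\delta*\rho\ge0\qquad\text{for every pair in }\cF .
\end{equation}

We now choose the position of the partition. Let $E$ be the set of points within
$\gamma\ell/4$ of an endpoint of some $I_j$. For real $s$,
\[
 \sum_j\dist(s,W_j)^{-2}\le\big(1+\mathbf 1_E(s)\big)\dist(s,Z')^{-2}+C ,
\]
where $C$ depends on $\gamma$. Averaging over translates of the partition shows
that, for one of them, $E$ carries at most a fraction $\gamma/2$ of the measure
$|s|\dist(s,Z')^{-2}\dd s$ on $[-A-1,A+1]$. This measure has mass at most
$2\Phi(Z')$. Hence
\begin{equation}\label{eq:sum}
 \sum_j\Phi_\pm(W_j)\le(1+\gamma)\,\Phi(Z')+C .
\end{equation}
If $\cF$ is a single pair, then $Z'$ has at most $N$ points, and we instead place
all endpoints at distance at least $\ell/(4N)$ from their real parts. Each real
$s$ is then at distance less than $\ell/(4N)$ from at most one $W_j$, and
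\eqref{eq:sum} holds with $\gamma=0$.

\paragraph{Step 3: Discretization.}
Put $S_\pm=\sum_j\Phi_\pm(W_j)+N\Phi_\pm(Z'')$ and $S=\max\{S_+,S_-\}$. The total
mass $m$ of $\rho$ is at most $\theta^{-C}$.

The mass of $\rho$ in the first subinterval of length $\delta$ of its support is
at least the product of the masses of its factors in their first subintervals of
length $\delta/n$. By Lemma~\ref{lem:profile} this is at least
$\theta^Ce^{-S_+}$. Likewise, the last subinterval of length $\delta$ has mass at
least $\theta^Ce^{-S_-}$. The function $t\mapsto\int_t^{t+\delta}\rho$ is
log-concave, being a convolution of log-concave functions. Therefore every
subinterval of length $\delta$ of the support has mass at least
$\mu=\theta^Ce^{-S}$.

Let $K=\lceil m/\mu\rceil$, and cut the support into $K$ consecutive intervals of
mass $m/K$. Each has length at most $\delta$. Choose a point $u_j$ in the $j$th
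interval. Then $\sigma(t-u_j)\ge\sigma_\delta(t-u)$ for all $u$ in that interval,
and so by \eqref{eq:cont}
\[
 \sum_{j=1}^K\sigma(t-u_j)\ge\frac Km\,(\sigma_\delta*\rho)(t)\ge0 .
\]
The probability vector proportional to $(e^{-u_j})_j$ is thus a catalyst for all
of $\cF$, and $\log K\le S+C\log(1/\theta)$. With \eqref{eq:perturb} and
\eqref{eq:sum} this gives
\[
 \log\kappa(\cF)\le(1+\gamma)\Psi(Z)+N\Psi(Z_r)+C\log(1/\theta),
\]
with $\gamma=0$ allowed for a single pair.

\subsection{The Lower Bound}

Let $\nu$ be a sum of $K$ unit masses with $\sigma*\nu\ge0$ for every pair in
$\cF$. Translate it so that its leftmost atom is at $0$, and define
\[
 \lambda(s)=\max_{n=0,1,2,\dots}\big\{\log\nu\big([n,n+1)\big)-sn\big\}.
\]
This function is convex, piecewise linear, non-negative, and constant for large
$s$. Also $\lambda(0)\le\log K$. Its second derivative is therefore a
non-negative measure with
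\begin{equation}\label{eq:budget}
 \int_{(0,\infty)}s\,\lambda''(\mathrm ds)=\lambda(0)-\lambda(\infty)\le\log K .
\end{equation}
Let $Z^*=Z\setminus Z_r$. The next lemma is the main step.

\begin{lemma}\label{lem:local}
Let $J=(j_-,j_+)$ be an interval of length $4\ell$, and let $J_0$ be its closed
middle half. Let $\zeta_1,\dots,\zeta_m\in Z^*$ have real parts in $J$ and
imaginary parts at most $\ell$, where $m\ge1$. Put
$v(s)=\min_k|s-\zeta_k|^2$. Then there is a convex function $\Lambda$ on $J$ such
that
\[
 \Lambda''\ge1/v\ \text{ on }J,\qquad|\Lambda-\lambda|\le Cm\ \text{ on }J_0 .
\]
Here the first inequality is between distributions, and $C$ depends only on $d$,
$\eta$, $r$ and $J$.
\end{lemma}

\begin{proof}
Let $\sigma_k$ be the kernel of a pair in $\cF$ with $\hat\sigma_k(\zeta_k)=0$,
and write $\sigma_k=P_k(D)\tilde\sigma_k$ as in \eqref{eq:split}. Since
$|\hat\sigma_k''(\zeta_k)|\ge r$, Lemma~\ref{lem:flat} shows that
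$P_k=p_{\zeta_k}Q_k$, where no root of $Q_k$ has its real part in $J$. The
function $g_k=\tilde\sigma_k*\omega$ is non-negative and supported in $[-C,C]$.
By Lemma~\ref{lem:factor}, $1/C\le\hat g_k\le C$ on $J$.

\emph{Cancelling the other zeros.} In this proof transforms are taken in the
strip $\Re s\in J$. Let $\varphi$ be the convolution of $N+2$ copies of
$e^{j_-t}\mathbf 1_{t>0}$ and $N+2$ copies of $e^{j_+t}\mathbf 1_{t<0}$, so that
\[
 \hat\varphi(s)=\big((s-j_-)(j_+-s)\big)^{-N-2}.
\]
The function $\varphi$ is positive and twice continuously differentiable. For
$s\in J$, its product with $e^{-st}$ decays exponentially in both directions, and
the same holds for $\varphi'$ and $\varphi''$.

We claim that $\hat\varphi/Q_k$ is the transform of a non-negative function
$\varphi_k$. Indeed, if $\zeta=\alpha+i\beta$ and $\alpha\le j_-$, then
$1/\big((s-j_-)p_\zeta(s)\big)$ is the transform of
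\[
 \mathbf 1_{t>0}\;e^{j_-t}\int_0^te^{-(j_--\alpha)u}\,
 \frac{\sin\beta u}{\beta}\dd u .
\]
This is non-negative, because the weight $e^{-(j_--\alpha)u}$ is non-increasing.
If $\alpha\ge j_+$, the same holds for $1/\big((j_+-s)p_\zeta(s)\big)$ by
reflection. Pairing each quadratic factor of $Q_k$ with one of the linear factors
of $1/\hat\varphi$ proves the claim.

\emph{A common supersolution.} Let $g=g_1*\dots*g_m$ and $\rho=\nu*g*\varphi$.
Then $\rho$ is positive and twice continuously differentiable. A comparison of
transforms shows that, for every $k$,
\[
 p_{\zeta_k}(D)\rho=(\sigma_k*\nu)*\omega*\varphi_k*g^{(k)},
\]
where $g^{(k)}$ is the convolution of the $g_j$ with $j\ne k$. The right-hand
side is non-negative. By \eqref{eq:riccati}, the slope $z=\rho'/\rho$ satisfies
$z'\ge-v(z)$ on all of $\R$.

For $s\in J$ let $\Lambda(s)=\max_t\{\log\rho(t)-st\}$, and let $t(s)$ be a
maximizer. Then $\Lambda$ is convex, $-t(s)$ is a subgradient of it at $s$, and
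$z(t(s))=s$. Let $H$ be a primitive of $1/v$, so that $(H\circ z)'\ge-1$. For
$s_1<s_2$ we have $t(s_2)\le t(s_1)$, and integrating between these two points
gives
\[
 t(s_1)-t(s_2)\ge H(s_2)-H(s_1).
\]
Hence $\Lambda''\ge1/v$.

\emph{Comparison with $\lambda$.} Fix $s\in J_0$, and let a subscript $s$ denote
multiplication by $e^{-st}$. Then $e^{\Lambda(s)}$ is the maximum of
$\rho_s=\nu_s*g_s*\varphi_s$. The three factors have the following properties.
\begin{itemize}
\item The largest of the masses $\nu_s([n,n+1))$ is $e^{\lambda(s)+O(1)}$.
\item $g_s$ has mass $e^{O(m)}$, and is supported in an interval of length
 $O(m)$.
\item $\varphi_s(t)\le Ce^{-\ell|t|/2}$ for all $t$, and $\varphi_s\ge1/C$ on
 $[-1,1]$.
\end{itemize}
Thus $\nu_s*\varphi_s\le Ce^{\lambda(s)}$, and so
$\rho_s\le e^{\lambda(s)+Cm}$. In the other direction, restrict $\nu_s$ to its
heaviest interval $[n,n+1)$ and convolve with $g_s$. The result has mass at least
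$e^{\lambda(s)-Cm}$ and is supported in an interval of length $O(m)$. After
increasing $C$, it gives mass at least $e^{\lambda(s)-Cm}$ to some unit interval.
The lower bound on $\varphi_s$ then gives $\Lambda(s)\ge\lambda(s)-Cm$.
\end{proof}

\paragraph{Summing over intervals.}
We claim that every set $Y\subseteq Z^*$ of $m$ points satisfies
\begin{equation}\label{eq:finite}
 \log K\ge\Phi_+(Y)-C_3(m+1),
\end{equation}
where $C_3$ depends only on $d$, $\eta$ and $r$.

Fix finitely many smooth functions $\psi_i\ge0$ whose sum is at most $1$
everywhere and equals $1$ on $[0,A+1]$. Choose them so that $\psi_i$ is supported
in the interior of the middle half of an interval $J_i$ of length $4\ell$. Put
$\chi_i(s)=s_+\psi_i(s)$. Its second derivative is a fixed finite signed measure.

Apply Lemma~\ref{lem:local} to $J_i$ and to those points of $Y$ that have real
part in $J_i$ and imaginary part at most $\ell$. Integrating by parts twice,
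\[
 \int\chi_i\,\lambda''=\int\lambda\,\chi_i''
 \ge\int\Lambda\,\chi_i''-Cm\ge\int\frac{\chi_i}{v}\dd s-Cm .
\]
If there are no such points, the outer inequality holds trivially with $1/v=0$.
The remaining points of $Y$ are at distance at least $\ell$ from the support of
$\chi_i$. Hence $1/v(s)\ge\dist(s,Y)^{-2}-\ell^{-2}$ on this support. Summing
over $i$ and using \eqref{eq:budget} proves \eqref{eq:finite}.

\paragraph{Choosing a sparse set of zeros.}
For a single pair we take $Y=Z^*$, which has at most $N$ points. For a general
family we may assume that $Z^*\ne\emptyset$ and $\gamma<1/7$. The function
$f(s)=\dist(s,Z^*)$ is $1$-Lipschitz and at least $\theta$. Let $s_1=\theta$ and
$s_{k+1}=s_k+\gamma f(s_k)$, and let $m$ be the last index with $s_m\le A+1$.
Choose $\zeta_k\in Z^*$ with $|s_k-\zeta_k|\le(1+\gamma)f(s_k)$, and let
$Y=\{\zeta_1,\dots,\zeta_m\}$.

For $s\in[s_k,s_{k+1}]$ we have
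\[
 |s-\zeta_k|\le(1+2\gamma)f(s_k),\qquad
 (1-\gamma)f(s_k)\le f(s)\le(1+\gamma)f(s_k).
\]
The interval $[0,\theta]$ contributes at most $1/2$ to $\Phi_+(Z^*)$. Therefore
\[
 \Phi_+(Y)\ge(1-6\gamma)\Phi_+(Z^*)-1 .
\]
Moreover $\int_{s_k}^{s_{k+1}}\dd s/f\ge\gamma/2$. For any $q>0$ we have
$1/f\le qs/f^2+1/(qs)$, and so
\[
 m-1\le\frac2\gamma\int_\theta^{A+1}\frac{\dd s}{f(s)}
 \le\frac2\gamma\left(q\,\Phi_+(Z^*)+\frac1q\log\frac{A+1}\theta\right).
\]
Taking $q=\gamma^2/(2C_3)$ and substituting in \eqref{eq:finite} yields
\[
 \log K\ge(1-7\gamma)\Phi_+(Z^*)-C\log(1/\theta).
\]

The argument used only that the functions $\sigma$ are $B_0$-kernels with
$\sigma*\nu\ge0$. This is preserved by the reflection $t\mapsto-t$, which
exchanges $\Phi_+$ and $\Phi_-$. So the same bounds hold for $\Phi_-$. Finally,
$\Phi(Z^*)\ge\Phi(Z)-\Phi(Z_r)$. Replacing $\gamma$ by $\gamma/7$, we conclude
that
\[
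 \log\kappa(\cF)\ge(1-\gamma)\Psi(Z)-\Psi(Z_r)-C\log(1/\theta),
\]
with $\gamma=0$ allowed for a single pair. This completes the proof of
Theorem~\ref{thm:main}.\qed

\section{Proofs for \S\ref{sec:single} and \S\ref{sec:shared}}

A primitive of $s/((s-\alpha)^2+\beta^2)$ is
\begin{equation}\label{eq:primitive}
 \frac\alpha\beta\arctan\frac{s-\alpha}\beta
 +\frac12\log\big((s-\alpha)^2+\beta^2\big).
\end{equation}
It follows that for $|\alpha|\le A$ and $0<\beta\le1$,
\begin{equation}\label{eq:onezero}
 \Phi_\pm(\{\alpha+i\beta\})=\pi(\pm\alpha)_+/\beta+O\big(1+\log(1/\beta)\big).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:single}}

The upper bound in part 1 follows from Theorem~\ref{thm:main} with $r=1$, since
$\Phi(Z_r)\le\Phi(Z)\le\sum_{\zeta\in Z}\Phi(\{\zeta\})$ and $Z$ has at most $N$
points.

For the lower bound we may assume $\alpha\ge0$, by reflection. Let $\nu$ be a sum
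of $K$ unit masses, the leftmost at $0$, with $f=\sigma*\nu\ge0$. Then $f$
vanishes to the left of $a$, and $f(a+u)\ge u/2$ for $0\le u\le\eta$ by
\eqref{eq:edges}. Since $\hat f(\alpha+i\beta)=0$,
\[
 \int_0^\infty f(a+u)\,e^{-\alpha u}\sin(\beta u)\dd u=0 .
\]
The interval $[0,\pi/\beta]$ contributes at least $\beta/C$. The rest contributes
at least $-e^{-\pi\alpha/\beta}\int f$, and $\int f=K\,G(0)\le CK$. Hence
$K\ge C^{-1}\beta e^{\pi\alpha/\beta}$.

In part 2 we have $\Psi(Z_r)\le C$. By Lemma~\ref{lem:flat}, the zeros of height
at most $\ell$ are at mutual distances at least $4\ell$. So
$\dist(s,Z)^{-2}=\sum_{\zeta\in Z}|s-\zeta|^{-2}+O(1)$ for real $s$. Now apply
Theorem~\ref{thm:main} and \eqref{eq:onezero}.\qed

\subsection{Proof of Corollary~\ref{cor:single}}

The expansion $G_\eps=G+\eps R+O(\eps^2)$ holds uniformly on compact subsets of
$\mathbb C$. Let $\alpha$ be a contact of multiplicity $2k$. By Rouch\'e's
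theorem, the zeros of $G_\eps$ near $\alpha$ are the $2k$ points
\[
 \alpha+\eps^{1/(2k)}\big(w+o(1)\big),\qquad
 w^{2k}=-\frac{(2k)!\,R(\alpha)}{G^{(2k)}(\alpha)}<0 .
\]
None of these $w$ is real. For $k=1$ the zero in the upper half-plane is
\begin{equation}\label{eq:double}
 \alpha+i\sqrt{2\eps R(\alpha)/G''(\alpha)}+O(\eps).
\end{equation}
All other zeros in the strip $|\Im s|\le1$ stay at a positive distance from $\R$.
In particular $\log(1/\theta)=O(\log(1/\eps))$.

Zeros near $\alpha=0$ have bounded ratio $|\Re\zeta|/\Im\zeta$, so the last claim
of the corollary follows from part 1 of Theorem~\ref{thm:single}. If all contacts
are double, part 2 and \eqref{eq:double} give the stated formula with error
$O(\log(1/\eps))$.

In general, choose $r$ smaller than $G''(\alpha)$ at every double contact. For
small $\eps$ the zeros \eqref{eq:double} are not flat. All other zeros have height
at least $\eps^{1/4}/C$, and so they contribute $O(\eps^{-1/4})$ to $\Psi(Z)$ and
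to $\Psi(Z_r)$. The limit follows from Theorem~\ref{thm:main} and
\eqref{eq:onezero}.\qed

\subsection{Proof of Corollary~\ref{cor:cross}}

The zeros of height greater than $r$ contribute $O(1)$ to $\Psi(Z)$, and
$\Psi(Z_r)=O(1)$. Let $W=\{\alpha_k+i\theta\}_k$. Since every $\alpha_k$ is
positive, $\Phi_-(W)=O(\log(1/\theta))$.

To compute $\Phi_+(W)$, cut $[0,A+1]$ at the midpoints between consecutive
$\alpha_k$, and use \eqref{eq:primitive} on each piece. The logarithmic terms
cancel at every midpoint, and leave $O(\log(1/\theta))$. The arctangent terms
give the stated sum, up to $O(1)$ from the two ends. This sum is at least
$\pi r/(2\theta)$, which dominates $\log(1/\theta)$. Since $\gamma$ is arbitrary,
the result follows from Theorem~\ref{thm:main}.\qed

\subsection{Proof of Corollary~\ref{cor:universal}}

Here $Z$ and $Z_r$ refer to the family $\cK_\eps$. The functions $G$ and $R$ are
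non-negative on $\R$ and have no common real zero. By compactness, $G+R\ge1/C$ on
$\cK\times[-A,A]$. Hence $G_\eps\ge\eps/C$ there, for small $\eps$. If
$G_\eps(\alpha+i\beta)=0$ with $0\le\beta\le1$, then the real part of Taylor's
formula gives
\begin{equation}\label{eq:taylor}
 \eps/C\le G_\eps(\alpha)=\tfrac12\beta^2G_\eps''(\alpha)+O(\beta^4).
\end{equation}
Thus $\theta^2\ge\eps/C$. If the zero is flat, then \eqref{eq:taylor} gives
$\eps\le C\beta^2(r+\beta)$, with $C$ independent of $r$. Consequently
\begin{equation}\label{eq:flatsmall}
 \limsup_{\eps\to0}\eps\,\Psi(Z_r)\le Cr .
\end{equation}

We claim that $\eps\dist(s,Z)^{-2}\to h(s)$ for each real $s$. If $h(s)>0$, then
\eqref{eq:double}, applied to a pair that attains $h(s)$, shows that the lower
limit is at least $h(s)$.

Conversely, suppose that along a sequence $\eps\to0$ there are zeros
$\alpha+i\beta\in Z$ for which $\eps/|s-\alpha-i\beta|^2$ tends to a positive
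limit. Then $\alpha\to s$ and $\beta^2=O(\eps)$. Pass to a subsequence along which
the underlying pairs converge in $\cK$, and let $G$ and $R$ belong to the limit
pair. By \eqref{eq:taylor}, $G(s)=0$. Since each of the underlying functions is
non-negative on $\R$, \eqref{eq:taylor} also gives
\[
 \eps\big(R(s)+o(1)\big)\le\beta^2\big(\tfrac12G''(s)+o(1)\big).
\]
So $\limsup\eps/\beta^2\le h(s)$, which proves the claim.

The functions $\eps\dist(s,Z)^{-2}$ are uniformly bounded, and $h$ vanishes
outside $[-A,A]$. By dominated convergence,
$\eps\Phi_\pm(Z)\to\int_0^\infty s\,h(\pm s)\dd s$. Multiply the inequality of
Theorem~\ref{thm:main} by $\eps$, and let $\eps\to0$. Then use
\eqref{eq:flatsmall}, and let $r$ and $\gamma$ tend to $0$.\qed

\begin{thebibliography}{99}

\bibitem[Aubrun and Nechita(2009)]{AN09}
G.~Aubrun and I.~Nechita. Stochastic domination for iterated convolutions and
catalytic majorization. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}
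45:611--625, 2009.

\bibitem[Daftuar and Klimesh(2001)]{DK01}
S.~Daftuar and M.~Klimesh. Mathematical structure of entanglement catalysis.
\emph{Phys. Rev. A} 64:042314, 2001.

\bibitem[Diamond and Ess\'en(1978)]{DE78}
H.~G. Diamond and M.~Ess\'en. Functions with non-negative convolutions.
\emph{J. Math. Anal. Appl.} 63:463--489, 1978.

\bibitem[Grabowecky and Gour(2019)]{GG19}
M.~Grabowecky and G.~Gour. Bounds on entanglement catalysts.
\emph{Phys. Rev. A} 99:052348, 2019.

\bibitem[Jonathan and Plenio(1999)]{JP99}
D.~Jonathan and M.~B. Plenio. Entanglement-assisted local manipulation of pure
quantum states. \emph{Phys. Rev. Lett.} 83:3566--3569, 1999.

\bibitem[Kim and Lee(2026)]{KL26}
J.~Kim and J.~Lee. Sharp rank costs of sharing entanglement catalysts.
arXiv:2612.50162, 2026.

\bibitem[Klimesh(2007)]{K07}
M.~Klimesh. Inequalities that collectively completely characterize the catalytic
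majorization relation. arXiv:0709.3680, 2007.

\bibitem[Lipka-Bartosik et~al.(2024)]{LWN24}
P.~Lipka-Bartosik, H.~Wilming and N.~H.~Y. Ng. Catalysis in quantum information
theory. \emph{Rev. Mod. Phys.} 96:025005, 2024.

\bibitem[Motzkin and Straus(1969)]{MS69}
T.~S. Motzkin and E.~G. Straus. Divisors of polynomials and power series with
positive coefficients. \emph{Pacific J. Math.} 29:641--652, 1969.

\bibitem[Mu et~al.(2024)]{MPST24}
X.~Mu, L.~Pomatto, P.~Strack and O.~Tamuz. Monotone additive statistics.
\emph{Econometrica} 92:995--1031, 2024. arXiv:2102.00618.

\bibitem[Nielsen(1999)]{N99}
M.~A. Nielsen. Conditions for a class of entanglement transformations.
\emph{Phys. Rev. Lett.} 83:436--439, 1999.

\bibitem[Pereira and Plosker(2013)]{PP13}
R.~Pereira and S.~Plosker. Dirichlet polynomials, majorization, and trumping.
\emph{J. Phys. A} 46:225302, 2013.

\bibitem[Sanders and Gour(2009)]{SG09}
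Y.~R. Sanders and G.~Gour. Necessary conditions for entanglement catalysts.
\emph{Phys. Rev. A} 79:054302, 2009.

\bibitem[Turgut(2007)]{T07}
S.~Turgut. Catalytic transformations for bipartite pure states.
\emph{J. Phys. A} 40:12185--12212, 2007.

\end{thebibliography}

\end{document}
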